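\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q_i}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title[All flat deformations of the quantum Serre relations]
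{Bivariate continuous $q$-Hermite polynomials and all flat deformations of the quantum Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casper, Kolb and Yakimov expressed the deformed quantum Serre relations of a quasi-split quantum symmetric pair through bivariate continuous $q$-Hermite polynomials. We remove the assumption that the relations come from a quantum symmetric pair: up to a shift of the generators, their formulas describe every flat deformation of the quantum Serre relations. This holds for generic $q$, for all diagram involutions, and for all symmetrizable Kac--Moody algebras with no component of type $A_1$, $A_2$ or $B_2$. For connected diagrams of rank at least two these exceptions are necessary. The proof rests on a vanishing theorem for the second homology of a tensor product of two Verma modules.
\end{abstract}
\maketitle

\section{Introduction}
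The negative part $U^-$ of a Drinfeld--Jimbo quantum group is defined by the quantum Serre relations. One can add terms of lower degree to these relations. For most choices the algebra then collapses. The deformation is called flat, or a PBW deformation, if the associated graded algebra does not change.

The main known source of flat deformations is the theory of quantum symmetric pairs, due to Letzter \cite{Le99,Le02} in finite type and to Kolb \cite{Ko} in the Kac--Moody case. A quasi-split quantum symmetric pair coideal subalgebra $B_\bc$ depends on a diagram involution $\tau$ and on parameters $\bc=(c_i)$. It is a flat deformation of $H_\theta\ltimes U^-$, where $H_\theta$ is a group algebra which is trivial for $\tau=\mathrm{id}$. Casper, Kolb and Yakimov \cite{CKY} proposed the Metatheorem that the relations of a quantum symmetric pair arise by substituting multivariate orthogonal polynomials for the monomials in the Serre relations. They proved it in the quasi-split case, with bivariate continuous $q$-Hermite polynomials. The aim of this paper is the following strengthening.
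\medskip

\noindent{\bf Principle.} {\em The Metatheorem needs no quantum symmetric pair. Outside small rank, flatness alone forces the deformed quantum Serre relations to be given by bivariate continuous $q$-Hermite polynomials.}
\medskip

The relations of quantum symmetric pairs have been studied by many methods, see \cite{Le03,BK,CLW,dC}. Kolb and Yakimov \cite{KY21} determined them for all generalized Satake diagrams. Relations of higher order are treated in \cite{CLLW}, and recent super analogs in \cite{CRZ,CuS}. All these papers start from a given coideal subalgebra. Letzter's uniqueness theorem \cite{Le02} also assumes the coideal property.

The closest work without this assumption is by Xu and Yang \cite{XY}. They gave an algorithm which tests whether a given deformation of $U^-$ is flat, and classified the flat deformations in types $A_2$ and $B_2$. We know of no classification in other types.

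To state our result, put $N_{ij}=-a_{ij}$ and $(m)_i=1+q_i^2+\dots+q_i^{2m-2}$. For $i\ne j$ the rescaled bivariate continuous $q$-Hermite polynomials $w_{m,n}(x,y)$ of \cite{CKY} are determined by $w_{0,0}=1$, the symmetry $w_{m,n}(x,y)=w_{n,m}(y,x)$, and
\begin{equation}\label{eq:rec}
w_{m+1,n}=x\,w_{m,n}+\frac{c_iq_i^2}{q_i-q_i^{-1}}\Big((m)_i\,w_{m-1,n}+q_i^{2m+a_{ij}}(n)_i\,w_{m,n-1}\Big).
\end{equation}
As in \cite{CKY}, write $z\curvearrowright\sum b_{rs}x^ry^s=\sum b_{rs}x^rzy^s$.
\medskip

\noindent{\bf Theorem.} (Theorem \ref{thm:main}) {\em Let $q$ be transcendental, and let $(a_{ij})$ be a symmetrizable generalized Cartan matrix with no component of type $A_1$, $A_2$ or $B_2$. Consider any flat deformation of the quantum Serre relations of $H_\theta\ltimes U^-$, with generators $x_i$. There are unique shifts $B_i=x_i+t_i$ and unique parameters $c_i$ such that
\[
\sum_{\ell=0}^{1-a_{ij}}(-1)^\ell\qb{1-a_{ij}}{\ell}B_j\curvearrowright w_{1-a_{ij}-\ell,\ell}(B_i,B_i)=0\qquad\text{for }\tau(i)=i\ne j,
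\]
and such that the remaining relations are also those of $B_\bc$. Every choice of shifts and parameters occurs.}
\medskip

For $\tau=\mathrm{id}$ the $t_i$ and $c_i$ are scalars, so the flat deformations form an affine space of dimension twice the rank. In this case the theorem also holds for all but finitely many values of $q$, including almost all roots of unity (Corollary \ref{cor:special}). In type $A_1^{(1)}$ it says that Terwilliger's tridiagonal relations \cite{Te} are the only flat deformations of the $q$-Serre relations. The conclusion fails in types $A_2$ and $B_2$ (Example \ref{eg:exc}). We do not treat Satake diagrams with black nodes, nor algebraic $q$ when $\tau\neq\mathrm{id}$.

The existence of the deformations in the theorem is essentially the result of \cite{CKY}. What is new is that there are no others. The proof uses several known ideas. Flat deformations are controlled by Hochschild $2$-cocycles \cite{BG,CS}. For a Hopf algebra these can be computed with the adjoint action \cite{GiK}, and $U^-$ with a twisted adjoint action is a dual Verma module \cite{Jo}. This leads to a question on Kac--Moody algebras, which we answer by changing the Borel subalgebra one root at a time, in the spirit of \cite{De}, and by localizing at a simple root vector.

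Section 2 introduces flat deformations and states the classification. Section 3 proves the vanishing theorem for Verma modules. Section 4 derives the classification from it and discusses the exceptional types.

\section{Flat deformations and bivariate $q$-Hermite polynomials}
In this section we fix notation, recall the relations found in \cite{CKY}, and state the main theorem.

\subsection{Flat deformations}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, symmetrized by positive integers $d_i$. Let $Q$ be the root lattice, with simple roots $\alpha_i$, positive cone $Q^+$, height function $\hgt$ and form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Let $\tau$ be a permutation of $I$ with $\tau^2=\mathrm{id}$ which preserves $(a_{ij})$ and $(d_i)$. Set
\[
\Gamma=\{\beta\in Q\mid\tau\beta=-\beta\},\qquad\Gamma_0=\{\beta\in\Gamma\mid(\beta,Q)=0\}.
\]
Let $\K$ be a field of characteristic zero. Unless stated otherwise, $q\in\K$ is transcendental over $\Q$. Put $q_i=q^{d_i}$. Let $H_\theta=\K[\Gamma]$, with basis $K_\beta$, and let $Z_\theta=\K[\Gamma_0]$. Note that $Z_\theta=\K$ if $\tau=\mathrm{id}$ or if the Cartan matrix is invertible. We write $k_i=K_{\alpha_{\tau(i)}-\alpha_i}$.

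Let $T$ be the free algebra on $x_i$, $i\in I$. It is $Q^+$-graded by $|x_i|=\alpha_i$. For $i\ne j$ put
\[
S_{ij}=\sum_{\ell=0}^{N_{ij}+1}(-1)^\ell\qb{N_{ij}+1}{\ell}x_i^{N_{ij}+1-\ell}x_jx_i^\ell,\qquad\delta_{ij}=|S_{ij}|=(N_{ij}+1)\alpha_i+\alpha_j.
\]
Let $J\subset T$ be the ideal generated by the $S_{ij}$, so that $A=T/J$ is $U^-$. Let $\F=H_\theta\ltimes T$, where $K_\beta x_i=q^{-(\beta,\alpha_i)}x_iK_\beta$. We grade $\F$ by $\deg x_i=1$ and $\deg K_\beta=0$. The subalgebra $Z_\theta$ is central, and $\I_0=H_\theta J$ is an ideal with quotient $H_\theta\ltimes A$.

\begin{defi}
A flat deformation of the quantum Serre relations is an ideal $\I\subset\F$ such that the leading terms of its elements span $\I_0$.
\end{defi}

Equivalently, $\I$ is generated by elements $S_{ij}-C_{ij}$ with $\deg C_{ij}<\deg S_{ij}$, and the natural map $H_\theta\ltimes A\to\operatorname{gr}(\F/\I)$ is bijective. The $C_{ij}$ may involve all generators.

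Let $\bt=(t_i)\in H_\theta^I$ with $t_i=0$ whenever $\tau(i)\ne i$. We call such a $\bt$ a \emph{shift}. It defines an automorphism $\varphi_\bt$ of $\F$ which fixes $H_\theta$ and sends $x_i$ to $x_i+t_i$. This automorphism permutes the flat deformations.

\subsection{The $q$-Hermite deformations}
Let $\bc\in Z_\theta^I$. For $i\ne j$ and $N=N_{ij}$ define
\begin{align*}
P^\bc_{ij}&=\sum_{\ell=0}^{N+1}(-1)^\ell\qb{N+1}{\ell}x_j\curvearrowright w_{N+1-\ell,\ell}(x_i,x_i)&&\text{if }\tau(i)=i,\\
P^\bc_{ij}&=S_{ij}-x_i^N\,\frac{q_i^{-N-1}(q_i^2;q_i^2)_{N+1}\,c_ik_i+q_i(q_i^{-2};q_i^{-2})_{N+1}\,c_jk_j}{(q_i-q_i^{-1})^2}&&\text{if }\tau(i)=j,
\end{align*}
and $P^\bc_{ij}=S_{ij}$ otherwise. Here $(a;p)_n=\prod_{s=0}^{n-1}(1-ap^s)$. The terms of $P_{ij}^\bc$ of degree $s$ in $\bc$ have degree $\deg S_{ij}-2s$ in $\F$. Let $\I^\bc$ be the ideal generated by all $P^\bc_{ij}$.

Let $\partial_i$ be the skew derivation of $A$ with $\partial_i(x_j)$ equal to $1$ for $j=i$ and to $0$ otherwise, and $\partial_i(uv)=\partial_i(u)v+q^{(\alpha_i,|u|)}u\,\partial_i(v)$. The algebra $\F$ acts on $H_\theta\ltimes A$, with $H_\theta$ acting by left multiplication and
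\begin{equation}\label{eq:star}
x_i*(uh)=\Big(x_iu-\frac{c_iq^{(\alpha_i,\alpha_{\tau(i)})}}{q_i-q_i^{-1}}\,k_i\,\partial_{\tau(i)}(u)\Big)h\qquad(u\in A,\ h\in H_\theta).
\end{equation}
We use the following result of \cite[Sections 4.2--4.4]{CKY}, which builds on \cite{KY20} and holds whenever all $q_i^2\neq1$. Suppose that $\bc\in(\K^\times)^I$ and that $c_i=c_{\tau(i)}$ whenever $a_{i\tau(i)}=0$. Then $\F/\I^\bc\cong B_\bc$, and \eqref{eq:star} is the left regular representation of $B_\bc$. In particular every $P^\bc_{ij}$ acts as zero.

\begin{prop}\label{prop:flat}
The ideal $\I^\bc$ is a flat deformation for every $\bc\in Z_\theta^I$.
\end{prop}
\begin{proof}
For a character $\chi$ of $\Gamma$, the automorphism $K_\beta\mapsto\chi(\beta)K_\beta$ replaces $c_i$ by $\chi(\alpha_{\tau(i)}-\alpha_i)c_i$, both in \eqref{eq:star} and in $P^\bc_{ij}$. Over the algebraic closure of $\K$, every family of nonzero scalars is obtained in this way from one with $c_i=c_{\tau(i)}$. So $P^\bc_{ij}$ acts as zero for all such families. This is a polynomial identity in $\bc$, and hence it holds for all central $\bc$. For $p\in\F$ of degree $n$, the degree $n$ component of $p*1$ is the image of the leading term of $p$. So the leading term of any $p\in\I^\bc$ lies in $\I_0$.
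\end{proof}

\subsection{The classification}
We impose the following condition.
\begin{equation}\label{eq:hyp}
\text{The Dynkin diagram has no connected component of type $A_1$, $A_2$ or $B_2$.}
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}. The map $(\bt,\bc)\mapsto\varphi_\bt(\I^\bc)$ is a bijection from the set of pairs consisting of a shift $\bt$ and a family $\bc\in Z_\theta^I$ onto the set of all flat deformations of the quantum Serre relations.
\end{thm}

The proof is given in Section \ref{sec:proof}.

\section{Second homology of pairs of Verma modules}
In this section we work with the complex Kac--Moody algebra $\g=\n^-\oplus\h\oplus\n^+$ of $(a_{ij})$, and we assume \eqref{eq:hyp}.

\subsection{The vanishing theorem}
Let $e_i,f_i,h_i$ be the Chevalley generators, $\Phi^+$ the set of positive roots, and $W$ the Weyl group, with dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$. We call $\lambda\in\h^*$ \emph{dominant} if $\lambda(h_i)\in\N=\{0,1,2,\dots\}$ for all $i$. Let $M(\lambda)$ be the Verma module, $L(\lambda)$ its simple quotient, and $X^\vee$ the dual of $X$ in category $\OO$. Every nonzero submodule of $M(\lambda)^\vee$ contains the highest weight vector.

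\begin{thm}\label{thm:van}
Let $\lambda,\lambda'\in\frac12Q$ satisfy $\lambda'(h_i)=\lambda(h_{\tau(i)})$ for all $i$. Suppose that $\gamma=-\lambda-\lambda'$ lies in $Q$ and has positive height. Then $H^2(\n^-,M(\lambda)^\vee)_{-\lambda'}=0$, unless
\begin{equation}\label{eq:exc}
\lambda=\xi-\alpha_k,\qquad\lambda'=-\xi-\alpha_{\tau(k)}
\end{equation}
for some $k\in I$ and some $\xi$ which vanishes on all $h_i$. In that case the dimension is at most one.
\end{thm}

For $X,Y\in\OO$ put $\Tor_j(X,Y)=H_j(\g,\h;X\otimes Y)$. This is symmetric in $X$ and $Y$ and has long exact sequences. By the tensor identity and Shapiro's lemma,
\begin{equation}\label{eq:tor}
\Tor_j(X,M(\lambda'))=H_j(\n^+,X)_{-\lambda'},
\end{equation}
and the dual of this space is $H^j(\n^-,X^\vee)_{-\lambda'}$. For dominant $\xi$ we use the BGG resolution \cite[Chapter 9]{Ku}
\begin{equation}\label{eq:bgg}
\dots\to C_2\to C_1\to M(\xi)\to L(\xi)\to0,\qquad C_p=\bigoplus_{\ell(w)=p}M(w\cdot\xi).
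\end{equation}
The case $\xi=0$ shows that \eqref{eq:tor} is the homology of a complex with terms
\begin{equation}\label{eq:terms}
\bigoplus_{\ell(w)=j}X_{w\cdot0-\lambda'}.
\end{equation}

\subsection{Changing the Borel subalgebra}
If a vector $v$ in an $\mathfrak{sl}_2$-module has weight $n$ and $e^{r+1}v=0$, then
\begin{equation}\label{eq:sl2}
e^{r+2}fv=0,\qquad e^{r+1}fv=(r+1)(n+r)\,e^rv.
\end{equation}

\begin{lem}\label{lem:sl2}
Let $V$ be a weight module for $\mathfrak{sl}_2$ on which $e$ is locally nilpotent.
\begin{enumerate}
\item If $-n\notin\N$, then $ef$ is bijective on $V_n$. Hence $eV_{n-2}=V_n$, the map $f$ is injective on $V_n$, and $V_{n-2}=(V_{n-2}\cap\ker e)\oplus fV_n$.
\item If $m\in\N$ and $eV_{-m-2}\ne V_{-m}$, then $fV_{m+2}\ne V_m$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:sl2}, $ef$ preserves the filtration of $V_n$ by the kernels of $e^{r+1}$ and acts on the $r$-th layer by $(r+1)(n+r)$. This proves (1). In (2), $ef$ is not bijective on $V_{-m}$, so the $m$-th layer is nonzero. Thus $V_m\cap\ker e\neq0$, and we apply (1) with $n=m+2$.
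\end{proof}

For $w\in W$ let $\n_w$ be the sum of the root spaces for the roots in $w\Phi^+$, and put $\Inv(w)=\Phi^+\setminus w\Phi^+$.

\begin{lem}\label{lem:step}
Let $X\in\OO$, $\xi\in\h^*$, $w\in W$ and $a\in I$, with $w\alpha_a>0$. Put $w'=ws_a$ and $\uu=\n_w\cap\n_{w'}$.
\begin{enumerate}
\item If $\xi(h_a)\notin\N$, then $H_j(\n_w,X)_{-w\xi}\cong H_{j-1}(\n_{w'},X)_{-w'(s_a\cdot\xi)}$ for all $j$.
\item If $\xi(h_a)\in\N$ and $H_1(\n_w,X)_{-w\xi}\ne0$, then $H_0(\uu,X)\ne0$ or $H_1(\n_{w'},X)_{-w'\xi}\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e,f$ be root vectors for $\beta=w\alpha_a$ and $-\beta$. Then $\n_w=\mathbb Ce\oplus\uu$ and $\n_{w'}=\mathbb Cf\oplus\uu$, and both $e$ and $f$ normalize $\uu$. Since $\beta$ is real and positive, $e$ is locally nilpotent on $V^j=H_j(\uu,X)$. For any weight $\nu$ there are Hochschild--Serre exact sequences
\begin{gather*}
0\to V^j_\nu/eV^j_{\nu-\beta}\to H_j(\n_w,X)_\nu\to V^{j-1}_{\nu-\beta}\cap\ker e\to0,\\
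0\to V^j_\nu/fV^j_{\nu+\beta}\to H_j(\n_{w'},X)_\nu\to V^{j-1}_{\nu+\beta}\cap\ker f\to0.
\end{gather*}
Take $\nu=-w\xi$, so that $\nu(\beta^\vee)=-\xi(h_a)$. In case (1), Lemma \ref{lem:sl2}(1) identifies both $H_j(\n_w,X)_\nu$ and $H_{j-1}(\n_{w'},X)_{\nu-\beta}$ with $V^{j-1}_{\nu-\beta}\cap\ker e$. Moreover $\nu-\beta=-w'(s_a\cdot\xi)$. In case (2), if $V^0=0$ then $eV^1_{\nu-\beta}\neq V^1_\nu$. By Lemma \ref{lem:sl2}(2), $V^1/fV^1$ is then nonzero in weight $s_\beta\nu=-w'\xi$.
\end{proof}

Applying part (1) along a reduced word for $w$ gives
\begin{equation}\label{eq:low}
\Tor_j(X,M(w\cdot\xi))=0\qquad\text{for $\xi$ dominant and $j<\ell(w)$.}
\end{equation}
The next lemma is the point at which the types $A_2$ and $B_2$ must be excluded.

\begin{lem}\label{lem:roots}
Let $k\ne a$, and let $w\in\langle s_k,s_a\rangle$ have length at most $3$. Suppose that a nonzero $v\in M(\lambda)^\vee$ is killed by $\g_{-\beta}$ for all real $\beta\in\Phi^+\setminus\Inv(w)$. Then $\lambda$ is dominant.
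\end{lem}
\begin{proof}
Let $\Sigma$ be the set of real roots $\beta$ whose $\mathfrak{sl}_2$-subalgebra does not act locally finitely on $Y=U(\g)v$. Real root vectors are locally $\ad$-nilpotent, so $\Sigma\subset\pm\Inv(w)$. In particular $\Sigma$ lies in the plane $E$ spanned by $\alpha_k$ and $\alpha_a$. If a real root $\beta'$ is not in $\Sigma$, then $s_{\beta'}$ lifts to an operator on $Y$, so $s_{\beta'}\Sigma=\Sigma$. Suppose that $\beta\in\Sigma$, and let $C\subset I$ be the component containing its support.

First let $C\not\subset\{k,a\}$. The real roots of $C$ outside $E$ include all $\alpha_b$ with $b\in C\setminus\{k,a\}$, and they are permuted by $s_k$ and $s_a$. As $C$ is connected, their span contains all simple roots of $C$. So one of them, say $\beta'$, is not orthogonal to $\beta$. Then $s_{\beta'}\beta$ lies in $\Sigma$ but not in $E$, a contradiction.

Otherwise $C=\{k,a\}$, and $s_ks_a$ has order $6$ or $\infty$ by \eqref{eq:hyp}. Extend a reduced word for $w$ to an alternating word $w''$ of length $4$. The roots $w''\alpha_k$ and $w''\alpha_a$ are not in $\pm\Inv(w)$. Their reflections generate $\langle s_k,s_a\rangle$, and $\beta$ is conjugate to one of these two roots. So $\beta\notin\Sigma$, again a contradiction.

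Thus $Y$ is integrable. It contains the highest weight vector, so $\lambda$ is dominant.
\end{proof}

\begin{prop}\label{prop:one}
Suppose that $\Tor_2(M(\lambda),M(\lambda'))\ne0$ and that neither $\lambda$ nor $\lambda'$ is dominant. Then $s_k\cdot\lambda'$ is dominant for some $k$.
\end{prop}
\begin{proof}
Put $X=M(\lambda)$. Choose $k$ with $\lambda'(h_k)\notin\N$, and put $\xi=s_k\cdot\lambda'$. By Lemma \ref{lem:step}(1), $H_1(\n_{s_k},X)_{-s_k\xi}\ne0$. Suppose that $\xi$ is not dominant.

If $\xi(h_a)\notin\N$ for some $a\ne k$, the same lemma gives $H_0(\n_{s_ks_a},X)\ne0$. Otherwise $\xi(h_k)\notin\N$, and we choose a neighbor $a$ of $k$. By Lemma \ref{lem:step}(2), either $H_0(\n_{s_k}\cap\n_{s_ks_a},X)\ne0$ or $H_1(\n_{s_ks_a},X)_{-s_ks_a\xi}\ne0$. In the second case, since $s_ks_a\alpha_k>0$, Lemma \ref{lem:step}(1) gives $H_0(\n_{s_ks_as_k},X)\ne0$.

In each case, dualizing produces a vector as in Lemma \ref{lem:roots}, with $w=s_ks_a$ or $w=s_ks_as_k$. So $\lambda$ is dominant, contrary to assumption.
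\end{proof}

\subsection{Cocycles and localization}\label{sec:coc}
Let $U=U(\n^-)$, and let $\Omega$ be the kernel of the map $\bigoplus_aU\epsilon_a\to U$, $\epsilon_a\mapsto f_a$. By the Gabber--Kac theorem \cite[Theorem 9.11]{Ka}, $\Omega$ is generated by the elements
\[
\sigma_{ab}=f_a^{N_{ab}+1}\epsilon_b-D_{ab}\epsilon_a,\qquad D_{ab}=\sum_{s=0}^{N_{ab}}(-1)^s\binom{N_{ab}+1}{s+1}f_a^{N_{ab}-s}f_bf_a^s\qquad(a\ne b).
\]
Let $\lambda,\lambda'\in\h^*$ with $\gamma=-\lambda-\lambda'\in Q$, and put $M=M(\lambda)^\vee$. A vector of weight $\lambda-\nu$ is said to have \emph{depth} $\nu$. Let $C_\g(\lambda,\lambda')$ be the space of $U$-linear maps $z:\Omega\to M$ such that each $z_{ab}=z(\sigma_{ab})$ has weight $-\lambda'-\delta_{ab}$, that is, depth $\delta_{ab}-\gamma$. Then
\begin{equation}\label{eq:H2}
H^2(\n^-,M)_{-\lambda'}=\operatorname{coker}\Big(\bigoplus_aM_{\lambda-(\alpha_a-\gamma)}\to C_\g(\lambda,\lambda')\Big).
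\end{equation}

Suppose that $\lambda(h_k)\notin\N$. The $f_k$-torsion of $M$ is a submodule which misses the highest weight vector, so it is zero. Hence $M$ embeds in its Ore localization $M[f_k^{-1}]$, which is a $\g$-module. For $z\in C_\g(\lambda,\lambda')$ put
\[
y_k=0,\qquad y_a=f_k^{-N_{ka}-1}z_{ka}\in M[f_k^{-1}]\quad(a\ne k).
\]
The vector $y_a$ has weight $-\lambda'-\alpha_a$.

\begin{lem}\label{lem:loc}
Assume that $\lambda(h_k)\notin\N$.
\begin{enumerate}
\item We have $z_{ab}=f_a^{N_{ab}+1}y_b-D_{ab}y_a$ for all $a\neq b$. In particular $z$ is determined by the vectors $z_{ka}$.
\item Let $a\ne k$. If $z_{ak}=0$, $e_ay_a=0$ and $\lambda'(h_a)\ge N_{ak}$, then $y_a=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Localization is exact, so $\Omega[f_k^{-1}]$ is free on the elements $\epsilon_a-f_af_k^{-1}\epsilon_k$ with $a\ne k$. Since $D_{ka}f_k=f_k^{N_{ka}+1}f_a$, these elements equal $f_k^{-N_{ka}-1}\sigma_{ka}$. Hence $z$ is the restriction of the map $\epsilon_a\mapsto y_a$.

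(2) Put $N=N_{ak}$, and let $p=-\lambda'(h_a)-2$ be the eigenvalue of $h_a$ on $y_a$. The operator $f_k$ commutes with $e_a$ and raises the eigenvalue of $h_a$ by $N$. Applying \eqref{eq:sl2} $N$ times gives
\[
e_a^Nf_a^{N-s}f_kf_a^sy_a=N!\prod_{r=0}^{s-1}(p-r)\prod_{r=s}^{N-1}(p+N-r)\,f_ky_a=N!\,\phi(p-s)f_ky_a,
\]
where $\phi(x)=(x+1)\cdots(x+N)$. The $(N+1)$-st finite difference of $\phi$ vanishes, so
\[
e_a^ND_{ak}y_a=N!\,\phi(p+1)f_ky_a.
\]
The left side is zero because $D_{ak}y_a=-z_{ak}$. The factors $p+2,\dots,p+N+1$ of $\phi(p+1)$ are all negative. So $f_ky_a=0$, and $y_a=0$.
\end{proof}

In infinite type a dominant element of $Q$ need not lie in $Q^+$. The following proposition deals with such elements.

\begin{prop}\label{prop:neg}
Let $\xi,\xi'$ be dominant with $\zeta=\xi+\xi'\in Q\setminus Q^+$. Then $\Tor_2(M(y\cdot\xi),M(y'\cdot\xi'))=0$ for all $y,y'\in W$ of length at most one.
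\end{prop}
\begin{proof}
First let $\lambda=s_k\cdot\xi$ and $\lambda'=s_l\cdot\xi'$. Then
\[
\gamma=(\xi(h_k)+1)\alpha_k+(\xi'(h_l)+1)\alpha_l-\zeta.
\]
Write $\zeta=\sum\zeta_a\alpha_a$ and $\gamma=\sum\gamma_a\alpha_a$, and let $P=\{a\mid\zeta_a<0\}$. This set is not empty. For $a\in P$ the inequality $\zeta(h_a)\ge0$ forces a neighbor of $a$ to lie in $P$. So $|P|\ge2$, and $\gamma_a\ge1$ for $a\in P$.

Suppose that the $\Tor_2$ group is nonzero. By \eqref{eq:H2} there is a nonzero $z\in C_\g(\lambda,\lambda')$, and by Lemma \ref{lem:loc}(1) some $z_{ka}$ is nonzero. Then $\delta_{ka}-\gamma\in Q^+$. Hence $P=\{k,a\}$, $\gamma_a=1$ and $\gamma_k\ge2$. By the symmetry of $\Tor_2$, also $l\in P$ and $\gamma_l\ge2$, so $l=k$. Now $z_{ak}=0$, since its depth has a negative $\alpha_k$-coordinate. The depth of $z_{ka}$ has $\alpha_a$-coordinate zero, so $e_ay_a=0$. Finally
\[
\lambda'(h_a)=\xi'(h_a)+(\xi'(h_k)+1)N_{ak}\ge N_{ak}.
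\]
Lemma \ref{lem:loc}(2) gives $z_{ka}=0$, a contradiction.

Next, $\Tor_j(L(\xi),M(y'\cdot\xi'))=0$ for all $j$ and $y'$. Indeed, if a term in \eqref{eq:terms} is nonzero, then $w\rho-y'(\xi'+\rho)$ is a weight of $L(\xi)$, and so is $\nu=\rho-w^{-1}y'(\xi'+\rho)$. Both $\xi-\nu$ and $\nu+\xi'$ then lie in $Q^+$, which contradicts $\zeta\notin Q^+$.

For $Y\in\OO$, \eqref{eq:low} gives $\Tor_1(C_2,Y)=\Tor_0(C_3,Y)=0$ for the terms of \eqref{eq:bgg}. By the long exact sequences,
\[
\Tor_2(L(\xi),Y)=\Tor_2(C_1,Y)=0\quad\Longrightarrow\quad\Tor_2(M(\xi),Y)=0.
\]
Taking $Y=M(s_l\cdot\xi')$ gives $\Tor_2(M(\xi),M(s_l\cdot\xi'))=0$ for all $l$. The same holds with $\xi$ and $\xi'$ exchanged. Taking $Y=M(\xi')$ then settles the last case.
\end{proof}

\subsection{Proof of Theorem \ref{thm:van}}
Suppose that $\Tor_2(M(\lambda),M(\lambda'))\ne0$. Either both weights are dominant or neither is. The first possibility is excluded by Proposition \ref{prop:neg}, since $\hgt(\lambda+\lambda')<0$. By Proposition \ref{prop:one} we may therefore write
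\[
\lambda=s_k\cdot\xi,\qquad\lambda'=s_l\cdot\xi',\qquad l=\tau(k),
\]
with $\xi,\xi'$ dominant and $\xi'(h_i)=\xi(h_{\tau(i)})$. By Proposition \ref{prop:neg}, $\zeta=\xi+\xi'$ lies in $Q^+$.

On a component of infinite type, an element of $Q^+$ which is dominant vanishes on all $h_i$ \cite[Theorem 4.3]{Ka}. On a component of finite type allowed by \eqref{eq:hyp}, each fundamental weight $\omega_i$ has height at least $3/2$, with equality only at the end nodes of $A_3$. Put $s=\sum_i\xi(h_i)$. Since $\hgt\gamma=2\xi(h_k)+2-\hgt\zeta$ is positive, we obtain
\[
3s\le\hgt\zeta<2\xi(h_k)+2\le2s+2.
\]
So $s\le1$. If $s=1$, then $\xi(h_k)=1$ and $\hgt\zeta=3$. In that case $k$ is an end node of a component $A_3$, and the part of $\xi$ in this component is $\omega_k$. This is impossible, because $2\xi\in Q$ while $2\omega_k\notin Q$. So $s=0$ and $\hgt\zeta<2$. As $\zeta$ vanishes on all $h_i$, it follows that $\zeta=0$. This proves \eqref{eq:exc}, and $\gamma=\alpha_k+\alpha_l$.

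It remains to show that $\dim C_\g(\lambda,\lambda')\le1$. If $k\ne l$, then $z_{ka}=0$ for $a\ne l$, and $z_{kl}$ has depth $N_{kl}\alpha_k$. That weight space is a line, so Lemma \ref{lem:loc}(1) gives the bound.

Let $k=l$, so that $\gamma=2\alpha_k$ and $\lambda'(h_a)=N_{ak}$ for $a\ne k$. For reasons of depth, $z_{ab}=0$ if $a\ne k$, and $y_a=0$ unless $a$ is a neighbor of $k$. The vector $e_ay_a$ has depth $-2\alpha_k$, and that weight space of $M[f_k^{-1}]$ is a line. Fix a neighbor $a$ of $k$. It suffices to show that $e_ay_a=0$ implies $z=0$.

If $e_ay_a=0$, then $y_a=0$ by Lemma \ref{lem:loc}(2). Let $b\ne a,k$. Lemma \ref{lem:loc}(1) gives $f_a^{N_{ab}+1}y_b=0$, and hence $f_a^{N_{ab}+1}e_by_b=0$. The vector $e_by_b$ is killed by $e_a$, and $h_a$ acts on it by $-N_{ak}<0$. So $e_by_b=0$, and $y_b=0$ by Lemma \ref{lem:loc}(2). Thus $z=0$. \qed

\section{Defining relations of flat deformations}
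We now pass from Theorem \ref{thm:van} to the classification. We write $r$ for a pair $(i,j)$ with $i\ne j$, and put $n_r=\deg S_r$.

\subsection{Comparing two deformations}
The group $\Gamma$ acts diagonalizably on $\F$ by conjugation and preserves every ideal. So a flat deformation $\I$ contains $\Gamma$-weight vectors $P_r$ with leading terms $S_r$. We call these \emph{lifts}. By induction on the degree, every element of $\I$ of degree $n$ is a sum of products $aP_rb$ with $\deg a+n_r+\deg b\le n$. In particular the lifts generate $\I$.

A \emph{cocycle of degree $d$} is a homomorphism of $T$-bimodules $J\to H_\theta\ltimes A$ which lowers degrees by $d$ and preserves $\Gamma$-weights.

\begin{lem}\label{lem:compare}
Let $\I,\I'$ be flat deformations with lifts $P_r,P'_r$. Suppose that $d\ge1$ and $\deg(P_r-P'_r)\le n_r-d$ for all $r$. Let $z(S_r)\in H_\theta\ltimes A$ be the image of the component of $P_r-P'_r$ of degree $n_r-d$. Then $z$ extends to a cocycle of degree $d$. If $\I=\I'$, then $z=0$. If $z=0$, then the $P_r$ can be chosen so that the assumption holds with $d+1$.
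\end{lem}
\begin{proof}
Let $\sum_\nu a_\nu S_{r_\nu}b_\nu=0$ be a homogeneous identity of degree $n$ in $T$. The element $p=\sum a_\nu P_{r_\nu}b_\nu$ of $\I$ has degree less than $n$. Write it as a sum of products $aP_rb$ of degree less than $n$, and replace each $P_r$ by $P'_r$. This shows that $p\in\I'+\F_{<n-d}$. Hence $\sum a_\nu(P_{r_\nu}-P'_{r_\nu})b_\nu$ lies in $\I'+\F_{<n-d}$. It has degree at most $n-d$, so its component of degree $n-d$ lies in $\I_0$. Thus $\sum a_\nu z(S_{r_\nu})b_\nu=0$, and $z$ is well defined.

The second claim follows from the definition of flatness. For the third, subtract from $P_r$ a weight vector in $\I$ of degree at most $n_r-d$ which has the same component of degree $n_r-d$ as $P_r-P'_r$.
\end{proof}

For $\gamma\in Q$ and $\beta\in\Gamma$, let $C(\gamma,\beta)$ be the space of bimodule maps $z:J\to AK_\beta$ with $z(J_\nu)\subset A_{\nu-\gamma}K_\beta$ for all $\nu$. The space of cocycles of degree $d$ is the direct sum of the $C(\gamma,\beta)$ with $\hgt\gamma=d$, $(\gamma,\Gamma)=0$ and $\beta\in\Gamma$.

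There are two obvious families of cocycles. For $\tau(i)=i$ and $\beta\in\Gamma$, the derivation sending $x_i$ to $K_\beta$ and the other generators to $0$ gives $\eta_{i,\beta}\in C(\alpha_i,\beta)$. For any $i$, let $\kappa_i(S_r)$ be the coefficient of $c_i$ in the part of $P^\bc_r$ which is linear in $\bc$. Lemma \ref{lem:compare}, applied to $\I^\bc$ and $\I_0$, shows that $\kappa_i\in C(\alpha_i+\alpha_{\tau(i)},\alpha_{\tau(i)}-\alpha_i)$.

\begin{lem}\label{lem:nonzero}
If $i$ has a neighbor, then $\kappa_i\ne0$, and $\eta_{i,\beta}\ne0$ when $\tau(i)=i$.
\end{lem}
\begin{proof}
For $\tau(i)\ne i$ this is clear from the formula for $P^\bc_{i\tau(i)}$. Let $\tau(i)=i$, let $j$ be a neighbor, and put $N=N_{ij}\ge1$. Identify $x_i^mx_jx_i^n$ with $X^mY^n$. The words with $m+n\le N$ are linearly independent in $A$.

The element $S_{ij}$ becomes $\prod_{s=0}^N(X-q_i^{N-2s}Y)$. Up to the factor $K_\beta$, we obtain $\eta_{i,\beta}(S_{ij})$ by applying $q^{-(\beta,\alpha_j)}\partial_X+\partial_Y$. The result is nonzero, since the product is not a power of a linear form.

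By \eqref{eq:rec}, the coefficient of $X^{N-1}$ in $\kappa_i(S_{ij})$ is
\[
\frac{q_i^2}{q_i-q_i^{-1}}\bigg(\sum_{s=1}^N(s)_i-q_i^{-N}\qb{N+1}{1}(N)_i+\qb{N+1}{2}\bigg).
\]
The Laurent polynomial in parentheses has highest term $q_i^{2N-2}$, so it is nonzero.
\end{proof}

\subsection{The classical limit}
\begin{prop}\label{prop:limit}
Let $\gamma\in Q$ and $\beta\in\Gamma$, and put $\lambda=\frac12(\beta-\gamma)$ and $\lambda'=-\frac12(\beta+\gamma)$. Then $\dim_\K C(\gamma,\beta)\le\dim C_\g(\lambda,\lambda')$.
\end{prop}
\begin{proof}
We first turn bimodule maps into left module maps. Let $\widehat T=T\rtimes\K[Q]$ be the Hopf algebra with group-like elements $g_\nu$ and
\[
g_\nu x_i=q^{(\nu,\alpha_i)}x_ig_\nu,\qquad\Delta(x_i)=x_i\otimes1+g_{\alpha_i}\otimes x_i.
\]
We have $\Delta(S_r)=S_r\otimes1+g_{|S_r|}\otimes S_r$. So the $S_r$ generate a Hopf ideal $\widehat J$, with quotient $\widehat A$. Let $g_\nu$ act on $mK_\beta$, for homogeneous $m\in A$, by the scalar $q^{(\nu,|m|+\gamma)}$. Then $(AK_\beta)\rtimes\K[Q]$ is an $\widehat A$-bimodule, and any $z\in C(\gamma,\beta)$ extends to a bimodule map from $\widehat J$ to it. The adjoint action of $A$ preserves $AK_\beta$. Dropping the factor $K_\beta$, it is given by
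\[
\ad(x_i)m=x_im-q^{(\alpha_i,|m|-2\lambda)}mx_i.
\]
For $u\in J$ the image $\sum u_{(1)}\otimes\bar u_{(2)}$ of $\Delta(u)$ in $\widehat T\otimes\widehat A$ lies in $\widehat J\otimes\widehat A$. Put $\tilde z(u)=\sum z(u_{(1)})\mathsf S(\bar u_{(2)})$, where $\mathsf S$ is the antipode. Then
\[
\tilde z(S_r)=z(S_r),\qquad\tilde z(aub)=\varepsilon(b)\ad(a)\tilde z(u)\quad(a,b\in T).
\]
So $\tilde z$ factors through $\Omega_q=J/JT_+$, where $T_+$ is the augmentation ideal. This left $A$-module is the kernel of the map $\bigoplus_aA\epsilon_a\to A$, $\epsilon_a\mapsto x_a$.

Let $M_q$ be the space $A$, with $x_i$ acting by $F_i=\ad(x_i)/(1-q_i^{-2})$. Rescaling the $x_i$ is an automorphism of $A$. Hence $C(\gamma,\beta)$ embeds in the space $C'$ of $A$-linear maps $\Omega_q\to M_q$ which lower the $Q$-degree by $\gamma$. All this is defined over $\Q(q)$, so we may assume that $\K=\Q(q)$.

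Let $R$ be the local ring of $\Q[q]$ at $q=1$, and let $A_R$ be the $R$-algebra generated by the $x_i$ in $A$. By \cite[Chapters 1 and 33]{Lu}, the $\partial_i$ satisfy the quantum Serre relations, their common kernel is $\K$, and $A_R/(q-1)A_R$ is the rational form of $U(\n^-)$. Let $M_R\subset M_q$ be spanned by the homogeneous $m$ such that $\partial_{i_1}\cdots\partial_{i_n}m\in R$ whenever $n=\deg m$. In each $Q$-degree this is an $R$-lattice.

Assign the weight $\nu=\lambda-|m|$ to $m$. The Leibniz rule gives
\[
\partial_iF_jm-q^{(\alpha_i,\alpha_j)}F_j\partial_im=
\begin{cases}\dfrac{1-q_i^{-2\nu(h_i)}}{1-q_i^{-2}}\,m&\text{if }i=j,\\[1ex] 0&\text{if }i\ne j.\end{cases}
\]
Since $2\nu(h_i)\in\Z$, the scalar lies in $R$, and its value at $q=1$ is $\nu(h_i)$. By induction on the degree, the $F_j$ preserve $M_R$. So $M_R/(q-1)M_R$, after extension of scalars to $\mathbb C$, is a $\g$-module with $e_i=\partial_i$ and $f_i=F_i$. It has the character of $M(\lambda)$. By the definition of $M_R$, it has no singular vectors below the highest weight. Therefore it is $M(\lambda)^\vee$.

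The augmentation ideal of $A_R$ is $R$-free. So the kernel $\Omega_R$ of $\bigoplus_aA_R\epsilon_a\to A_R$ specializes to $\Omega$. By Nakayama's lemma it is generated by the images of the $S_r$. Hence the maps in $C'$ which send $\Omega_R$ into $M_R$ form a lattice in $C'$ which is saturated in $\bigoplus_r(M_R)_{\delta_r-\gamma}$. Its reduction modulo $q-1$ embeds in $C_\g(\lambda,\lambda')$.
\end{proof}

\begin{cor}\label{cor:coc}
Assume \eqref{eq:hyp}. The $\eta_{i,\beta}$ form a basis of the cocycles of degree one. The $K_{\beta_0}\kappa_i$ with $i\in I$ and $\beta_0\in\Gamma_0$ form a basis of the cocycles of degree two. There are no nonzero cocycles of higher degree.
\end{cor}
\begin{proof}
Let $\hgt\gamma>0$, $(\gamma,\Gamma)=0$ and $\beta\in\Gamma$. The weights in Proposition \ref{prop:limit} then satisfy the assumptions of Theorem \ref{thm:van}. The source of the map in \eqref{eq:H2} is zero unless $\gamma$ is a simple root $\alpha_i$. In that case it is a line, and $(\alpha_i,\Gamma)=0$ forces $\tau(i)=i$. Condition \eqref{eq:exc} says that $\gamma=\alpha_k+\alpha_{\tau(k)}$ and $\beta\in\alpha_{\tau(k)}-\alpha_k+\Gamma_0$. So $\dim C(\gamma,\beta)\le1$ in these two cases, and $C(\gamma,\beta)=0$ in all others. The listed cocycles are nonzero by Lemma \ref{lem:nonzero}. They lie in pairwise distinct spaces $C(\gamma,\beta)$ and account for both cases.
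\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Proposition \ref{prop:flat} each $\varphi_\bt(\I^\bc)$ is flat. Let $\I$ be any flat deformation, and compare it with $\I_0$ by Lemma \ref{lem:compare} with $d=1$. By Corollary \ref{cor:coc} the resulting cocycle is induced by the derivation $x_i\mapsto t_i$ for a shift $\bt$. After replacing $\I$ by $\varphi_{-\bt}(\I)$, this cocycle is zero. So we can choose lifts with $\deg(P_r-S_r)\le n_r-2$.

The cocycle of degree two is $\sum c_i\kappa_i$ for some $\bc\in Z_\theta^I$. Now compare the $P_r$ with the lifts $P^\bc_r$ of $\I^\bc$. The cocycle of degree two for this pair is zero, and so are all later ones, by Corollary \ref{cor:coc}. Repeating Lemma \ref{lem:compare} until $d>\max_r n_r$, we find lifts with $P_r=P^\bc_r$. Hence $\I=\I^\bc$.

For injectivity let $\varphi_\bt(\I^\bc)=\varphi_{\bt'}(\I^{\bc'})$. By Lemma \ref{lem:compare} the cocycle of degree one induced by $\bt-\bt'$ vanishes, so $\bt=\bt'$. Then $\I^\bc=\I^{\bc'}$, so $\sum(c_i-c'_i)\kappa_i=0$ and $\bc=\bc'$. \qed

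\subsection{Consequences and exceptions}
The classification shows that a generic flat deformation is a coideal subalgebra of a quantum group, although no coproduct enters the definition.

\begin{cor}
Assume \eqref{eq:hyp}, that $\K$ is algebraically closed, and that $\Gamma_0=0$. Up to isomorphism there are at most $2^{|I|}$ algebras $\F/\I$ with $\I$ flat. If all parameters $c_i$ of $\I$ are nonzero, then $\F/\I$ is isomorphic to the quantum symmetric pair coideal subalgebra $B_{(1,\dots,1)}$.
\end{cor}
\begin{proof}
The automorphisms of $\F$ which rescale the $x_i$ and the $K_\beta$ multiply the $c_i$ by arbitrary nonzero scalars. So we may assume that $\bt=0$ and that all $c_i\in\{0,1\}$.
\end{proof}

\begin{cor}\label{cor:special}
Assume \eqref{eq:hyp} and let $\tau=\mathrm{id}$. There is a finite set of algebraic numbers, depending only on $(a_{ij})$ and $(d_i)$, such that Theorem \ref{thm:main} holds for every $q\in\K^\times$ outside this set.
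\end{cor}
\begin{proof}
Only finitely many $\gamma$ of positive height satisfy $\delta_r-\gamma\in Q^+$ for some $r$. For each of them, over $\Q(q)$, the space $C(\gamma,0)$ is cut out of $\bigoplus_rA_{\delta_r-\gamma}$ by the linear equations coming from finitely many identities $\sum a_\nu S_{r_\nu}b_\nu=0$. Choose a nonzero $F\in\Q[q]$, divisible by $q$ and by all $q_i^2-1$, such that over $\Q[q,F^{-1}]$ the following hold: these identities are defined; the finitely many graded pieces of $T/J$ involved are free; and each system of equations has an invertible minor of size equal to its rank. Then $\dim C(\gamma,0)$ does not increase when $q$ is specialized away from the roots of $F$. After enlarging $F$, Lemma \ref{lem:nonzero} also remains true. So Corollary \ref{cor:coc} holds for these values. Proposition \ref{prop:flat} and Section \ref{sec:proof} need no further assumption on $q$.
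\end{proof}

For a connected diagram of rank at least two, condition \eqref{eq:hyp} cannot be weakened. The following deformations are of known kinds, compare \cite{XY}.

\begin{eg}\label{eg:exc}
In type $A_2$, the relations $S_{12}=x_1$ and $S_{21}=x_2$ define a down-up algebra, which is a flat deformation of $U^-$ by the PBW theorem of \cite{BR}. They are homogeneous for $\Gamma$, so they define a flat deformation for either choice of $\tau$.

In type $B_2$, let $\alpha_1$ be the long root and put $p=q_1=q_2^2$. Consider the algebra with generators $x_1,x_2,y$, a central generator $u$, and relations
\[
x_1x_2-px_2x_1=y,\qquad x_2y-pyx_2=u,\qquad yx_1-px_1y=-p.
\]
Both reductions of $yx_2x_1$ equal $p^{-1}(x_1x_2y-y^2-ux_1-px_2)$. By the diamond lemma the monomials $x_1^ax_2^by^cu^d$ form a basis. The last relation reads $S_{12}=1$, and $[x_2,u]=0$ reads $S_{21}=0$. The elements $x_1,x_2,y,u$ have degrees at most $1,1,2,3$, which are the heights of the positive roots. Comparing dimensions shows that the relations $S_{12}=1$ and $S_{21}=0$ define a flat deformation.

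Neither deformation has the form $\varphi_\bt(\I^\bc)$. Indeed, Lemmas \ref{lem:compare} and \ref{lem:nonzero} would give $\bt=0$. In type $A_2$ the cocycle of degree two is a nonzero element of $C(\alpha_1+\alpha_2,0)$, so it is not a combination of the $\kappa_i$. In type $B_2$ it is zero, which would give $\bc=0$ and hence $1\in\I$.
\end{eg}

\begin{thebibliography}{CLLW}
\bibitem[BK]{BK} M.~Balagovi\'c and S.~Kolb, \emph{The bar involution for quantum symmetric pairs}, Represent. Theory 19 (2015).
\bibitem[BR]{BR} G.~Benkart and T.~Roby, \emph{Down-up algebras}, J. Algebra 209 (1998).
\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra 181 (1996).
\bibitem[CKY]{CKY} W.~R.~Casper, S.~Kolb and M.~Yakimov, \emph{Bivariate continuous $q$-Hermite polynomials and deformed quantum Serre relations}, arXiv:2002.07895.
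\bibitem[CS]{CS} T.~Cassidy and B.~Shelton, \emph{PBW-deformation theory and regular central extensions}, J. Reine Angew. Math. 610 (2007).
\bibitem[CRZ]{CRZ} J.~Chen, S.~Ruan and H.~Zhu, \emph{Quantum supersymmetric pairs and the Serre relations via iHopf algebras}, arXiv:2609.13977.
\bibitem[CLLW]{CLLW} X.~Chen, G.~Letzter, M.~Lu and W.~Wang, \emph{Serre--Lusztig relations for $\imath$quantum groups II}, arXiv:2102.08200.
\bibitem[CLW]{CLW} X.~Chen, M.~Lu and W.~Wang, \emph{A Serre presentation for the $\imath$quantum groups}, arXiv:1810.12475.
\bibitem[CuS]{CuS} W.~Cui and Y.~Shen, \emph{A Serre-type presentation for $\imath$quantum supergroups of type A}, arXiv:2609.02176.
\bibitem[dC]{dC} H.~De Clercq, \emph{Defining relations for quantum symmetric pair coideals of Kac--Moody type}, arXiv:1912.05368.
\bibitem[De]{De} M.~Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. 33 (1976).
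\bibitem[GK]{GiK} V.~Ginzburg and S.~Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. 69 (1993).
\bibitem[Jo]{Jo} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[Ko]{Ko} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[KY1]{KY20} S.~Kolb and M.~Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, arXiv:1901.00490.
\bibitem[KY2]{KY21} S.~Kolb and M.~Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, arXiv:2104.05625.
\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.
\bibitem[Le1]{Le99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999).
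\bibitem[Le2]{Le02} G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, New directions in Hopf algebras, MSRI Publ. 43, 2002.
\bibitem[Le3]{Le03} G.~Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups 8 (2003).
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Te]{Te} P.~Terwilliger, \emph{Two relations that generalize the $q$-Serre relations and the Dolan--Grady relations}, Physics and Combinatorics 1999, World Scientific, 2001.
\bibitem[XY]{XY} Y.~Xu and S.~Yang, \emph{PBW-deformations of quantum groups}, J. Algebra 408 (2014).
\end{thebibliography}
\end{document}
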